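\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\begin{document}

\title[A short proof of the Auslander-Reiten conjecture for Burch rings]{Vanishing of cohomology, socles, and a short proof of the Auslander-Reiten conjecture for Burch rings}
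\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing of cohomology, Burch ring, Auslander-Reiten conjecture, Tachikawa conjecture.}
\subjclass[2020]{Primary 13D07; Secondary 13D02, 13H10}

\begin{abstract}
Holanda and Miranda-Neto proved the Auslander-Reiten conjecture for Cohen-Macaulay Burch rings. We give a short elementary proof, which does not need the Cohen-Macaulay hypothesis. It consists of one element chase in a minimal complex, followed by dimension shifting, and it quotes no result about Burch rings. The argument also shows that over a Burch ring of depth $t$ it suffices to test vanishing in the first $2t+4$ degrees.
\end{abstract}

\maketitle

\section{Motivation: Two homological conjectures over Burch rings}

This note concerns the commutative local form of a problem posed in \cite{AR}.

\begin{conjecture}[Auslander-Reiten]\label{ar}
A finitely generated module $M$ over a commutative Noetherian local ring $R$ is free provided that $\Ext^j_R(M,M)=\Ext^j_R(M,R)=0$ for every $j>0$.
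\end{conjecture}

A counterexample to the original form, for Artin algebras, has been announced in \cite{OAI}; we know of none over a commutative ring. When $M$ is a canonical module, Conjecture \ref{ar} becomes the following statement.

\begin{conjecture}[Tachikawa]\label{tach}
A Cohen-Macaulay local ring $R$ with canonical module $\omega_R$ is Gorenstein provided that $\Ext^j_R(\omega_R,R)=0$ for every $j>0$.
\end{conjecture}

Burch rings were introduced by Dao, Kobayashi and Takahashi \cite{DKT}. Examples are hypersurfaces and, when the residue field is infinite, Cohen-Macaulay rings of minimal multiplicity. The theorem we reprove is that of Holanda and Miranda-Neto \cite[Theorem 4.5]{HM}: \emph{Conjecture \ref{ar} holds over every Cohen-Macaulay Burch ring.} Their proof turns vanishing of Ext into vanishing of Tor by a spectral sequence and canonical duality \cite[Theorem 2.1]{HM}, and then applies the Tor vanishing theorem of \cite{DKT}. Gorenstein rings are handled separately: they are hypersurfaces by \cite{DKT}, and the conjecture is known for complete intersections.

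Two other routes are available. Celikbas, Geller and Kobayashi \cite[\S2.2]{CGK} adapt the Tor argument of \cite{DKT} to Ext, passing to positive depth by Cohen-Macaulay approximation and change of rings. Takahashi \cite{T} shows that Burch rings are dominant, which gives the conjecture for all Burch rings; see also \cite{AINS} and the introduction of \cite{KT}. All three routes share a two-part core, in depth zero. First, the residue field splits off the second syzygy of any module whose minimal presentation matrix has entries generating the maximal ideal \cite[Section 3 and Proposition 4.2]{DKT}. Second, such a module can be built as an extension of copies of $M$ by copies of its first syzygy \cite[Lemma 7.4]{DKT}.

Our contribution is a proof that does without this core. We work in the resolution of $M$ itself, so there is no auxiliary extension to build and no direct summand to split off. We also need no duality, injective dimension or singularity category, and the Gorenstein case is not special. The technical result is an element chase, given in Section \ref{chase}. In Section \ref{main} we deduce Conjecture \ref{ar} for all Burch rings. The proofs of Theorems \ref{socle} and \ref{burch} make up the whole argument. Section \ref{more}, which is not needed for it, recovers the companion results of \cite{HM} on Burch rings from the same chase.

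\medskip

\noindent{\it Conventions and notation.} Rings are commutative and Noetherian, and \emph{finite} means finitely generated. A local ring $R$ has maximal ideal $\m_R$, residue field $k$ and completion $\widehat R$. The socle of an $R$-module $N$ is $\Soc N=(0:_N\m_R)$. A complex $(G,\partial)$ of finite free $R$-modules is \emph{minimal} if $\partial G\subseteq\m_RG$. If $F$ is the minimal free resolution of $M$, then $\Omega^qM=\coker(F_{q+1}\to F_q)$. Standard facts can be found in \cite{BH}.

\section{Vanishing of cohomology and socles}\label{chase}

\begin{definition}[\cite{DKT}]\label{def}
An ideal $I$ of a local ring $(S,\n)$ is \emph{Burch} if $\n(I:_S\n)\neq\n I$. A local ring $R$ of depth $t$ is \emph{Burch} if $\widehat R/(z_1,\dots,z_t)\cong S/I$ for some $\widehat R$-regular sequence $z_1,\dots,z_t$, some regular local ring $S$ and some Burch ideal $I$ of $S$.
\end{definition}

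Since $\n I\subseteq\n(I:_S\n)$, an ideal $I$ is Burch exactly when there are $x,y\in S$ with
\begin{equation}\label{xy}
x\in\n,\qquad y\n\subseteq I,\qquad xy\notin\n I.
\end{equation}
These conditions force $y\notin I$. Thus in $A=S/I$ we have $y\neq0$ and $y\m_A=0$, and in particular $xy=0$.

\begin{theorem}\label{socle}
Let $(S,\n)$ be a local ring, let $I,x,y$ satisfy \eqref{xy}, and put $A=S/I$. Let $(G,\partial)$ be a minimal complex of finite free $A$-modules, and let $i$ be an integer with
$$G_i\neq0\qquad\text{and}\qquad H_i(G)=H_{i+1}(G)=0.$$
If $N$ is any $A$-module such that $\Hom_A(G,N)$ is exact in degrees $i+1$ and $i+2$, then $\Soc N\subseteq yN$.
\end{theorem}

\begin{proof}
Fix bases of the modules $G_j$, and let $e$ be a basis element of $G_i$. By minimality $ye$ is a cycle, so it equals $\partial u$ for some $u$. Then $\partial(xu)=xye=0$, so $xu$ is a boundary as well. This gives $u\in G_{i+1}$ and $v\in G_{i+2}$ with
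\begin{equation}\label{uv}
\partial u=ye,\qquad \partial v=xu.
\end{equation}

We claim that some coordinate of $v$ is a unit. Lift $\partial_{i+1}$ and $\partial_{i+2}$ to matrices $B$ and $C$ over $S$. Lift $u,v$ to vectors $\tilde u,\tilde v$, and $e$ to a standard basis vector $\tilde e$. Modulo $I$ we have $B\tilde u\equiv y\tilde e$ and $C\tilde v\equiv x\tilde u$. Since $x$ and the entries of $B$ lie in $\n$, it follows that
$$BC\tilde v\equiv xB\tilde u\equiv xy\tilde e\pmod{\n I}.$$
The entries of $BC$ lie in $I$, because $\partial^2=0$. If all coordinates of $\tilde v$ were in $\n$, we would get $xy\in\n I$, against \eqref{xy}. This proves the claim.

Now let $s\in\Soc N$. By the claim there is a homomorphism $\varphi\colon G_{i+2}\to\Soc N$ with $\varphi(v)=s$. It vanishes on $\m_AG_{i+2}$, so $\varphi\partial=0$ and $x\varphi=0$. Exactness in degree $i+2$ gives $\varphi=\psi\partial$ for some $\psi\colon G_{i+1}\to N$. Then $(x\psi)\partial=x\varphi=0$, and exactness in degree $i+1$ gives $x\psi=\chi\partial$ for some $\chi\colon G_i\to N$. By \eqref{uv},
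$$s=\varphi(v)=\psi(\partial v)=x\psi(u)=\chi(\partial u)=y\chi(e)\in yN.\qedhere$$
\end{proof}

\begin{remark}
We have not seen Theorem \ref{socle} stated before, but its techniques have clear precedents. Studying the square of a lifted differential goes back to Eisenbud \cite{E}. Reading that square modulo $\n I$ is the device used in \cite[Section 3]{DKT}, following Kustin and Vraciu \cite[Lemma 4.1]{KV}; see also \cite{DE,DM}. The use of two consecutive vanishing modules is in the spirit of Burch's theorem \cite[Theorem 5]{B} and of its extension to submodules by Dey and Kobayashi \cite{DK}. What makes the present argument short is that $v$ is a minimal generator in \emph{every} such complex, whatever the entries of $\partial$ may be.
\end{remark}

\begin{example}
Let $A=k[[X]]/(X^n)$, $x=X$ and $y=X^{n-1}$. Let $G$ be the minimal resolution of $M=A/(X^r)$, where $2\le r\le n-2$. For odd $i$ we have $\partial_{i+1}=X^{n-r}$ and $\partial_{i+2}=X^r$, and \eqref{uv} holds with $e=1$, $u=X^{r-1}$ and $v=1$. No syzygy of $M$ has $k$ as a direct summand, which is why the earlier proofs have to replace $M$ by another module. Taking $N=A$ shows that $\Soc N=yN\neq0$ can occur in Theorem \ref{socle}.
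\end{example}

\section{Application to the Auslander-Reiten and Tachikawa conjectures}\label{main}

We apply Theorem \ref{socle} to a module that is killed by $y$ but has nonzero socle. A syzygy of $M$, reduced modulo the regular sequence, is such a module.

\begin{theorem}\label{burch}
Let $R$ be a Burch ring and $M$ a finite $R$-module.
\begin{itemize}
\item[(i)] If $\Ext^j_R(M,M)=\Ext^j_R(M,R)=0$ for all $j\gg0$, then $\pd_RM<\infty$.
\item[(ii)] If $\Ext^j_R(M,M)=\Ext^j_R(M,R)=0$ for all $j>0$, then $M$ is free.
\end{itemize}
In particular, Conjecture \ref{ar} holds over every Cohen-Macaulay Burch ring.
\end{theorem}

\begin{proof}
Write $A=\widehat R/(z_1,\dots,z_t)=S/I$ as in Definition \ref{def}, and choose $x,y$ as in \eqref{xy}. The Koszul complex $P$ on $z_1,\dots,z_t$ over $\widehat R$ is a resolution of $A$ by flat $R$-modules, of length $t$. Let $F$ be the minimal free resolution of $M$, and put
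$$G=F\otimes_RA,\qquad L=\Omega^{t+2}M,\qquad N=L\otimes_RA.$$
Then $(G,\partial)$ is a minimal complex of finite free $A$-modules, and $H_j(G)=\Tor^R_j(M,A)=0$ for $j>t$. Hence
$$N\cong\coker\partial_{t+3}\cong\im\partial_{t+2}=\ker\partial_{t+1}.$$
With this identification, minimality gives $yG_{t+1}\subseteq N\subseteq\m_AG_{t+1}$. As $y\m_A=0$, we obtain
\begin{equation}\label{N}
yG_{t+1}\subseteq\Soc N\qquad\text{and}\qquad yN=0.
\end{equation}

(i) Consider the $R$-modules $X$ such that $\Ext^j_R(M,X)=0$ for $j\gg0$. If two terms of a short exact sequence have this property, so does the third. It holds for $M$ and for each $F_q$, hence for $L$. It then holds for each $L\otimes_RP_q$, because flatness gives $\Ext^j_R(M,L\otimes_RP_q)\cong\Ext^j_R(M,L)\otimes_RP_q$. Since $\Tor_j^R(L,A)=H_{j+t+2}(G)=0$ for $j>0$, the sequence
\begin{equation}\label{res}
0\to L\otimes_RP_t\to\cdots\to L\otimes_RP_0\to N\to0
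\end{equation}
is exact, so the property holds for $N$. In other words, $\Hom_A(G,N)=\Hom_R(F,N)$ is exact in all large degrees.

If $\pd_RM=\infty$, then $G_j\neq0$ for all $j\ge0$. Theorem \ref{socle}, with $i$ large, and \eqref{N} now give the contradiction
$$0\neq yG_{t+1}\subseteq\Soc N\subseteq yN=0.$$

(ii) We may assume $M\neq0$. By (i), $p=\pd_RM$ is finite. The module $\Ext^p_R(M,R)$ is the cokernel of $\Hom_R(F_{p-1},R)\to\Hom_R(F_p,R)$, which is nonzero by minimality and Nakayama's lemma. Therefore $p=0$.
\end{proof}

Since $\Ext^j_R(\omega_R,\omega_R)=0$ for $j>0$, the choice $M=\omega_R$ gives \cite[Corollary 4.6]{HM}.

\begin{corollary}
Conjecture \ref{tach} holds over every Cohen-Macaulay Burch ring with a canonical module.
\end{corollary}

\begin{remark}
Passing asymptotic vanishing along exact sequences, as in the proof of (i), is standard; compare \cite{AINS,T}. The earlier arguments continue in this way until they reach $k$. Theorem \ref{socle} lets us stop at $N$.
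\end{remark}

Keeping track of the degrees gives a finite test.

\begin{proposition}\label{finite}
Let $R$ be a Burch ring of depth $t$. A finite $R$-module $M$ is free if $\Ext^j_R(M,M)=0$ for $j=1,\dots,t+2$ and $\Ext^j_R(M,R)=0$ for $j=1,\dots,2t+4$.
\end{proposition}

\begin{proof}
Keep the notation of the proof of Theorem \ref{burch}. Induction on $q=0,\dots,t+2$, using the exact sequences
$$\Ext^{j-1}_R(M,\Omega^qM)\to\Ext^j_R(M,\Omega^{q+1}M)\to\Ext^j_R(M,F_q),$$
shows that $\Ext^j_R(M,\Omega^qM)=0$ for $q+1\le j\le q+t+2$. Thus $\Ext^j_R(M,L)=0$ for $t+3\le j\le2t+4$. By \eqref{res}, $\Ext^j_R(M,N)=0$ for $j=t+3$ and $j=t+4$. If $F_{t+2}\neq0$, then also $F_{t+1}\neq0$, and Theorem \ref{socle} with $i=t+2$ contradicts \eqref{N}. So $\pd_RM\le t+1$, and we finish as in Theorem \ref{burch}(ii).
\end{proof}

\begin{question}
Can $2t+4$ be replaced by $t+2$ in Proposition \ref{finite}?
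\end{question}

\section{More applications: The Gorenstein property and injective dimension}\label{more}

Two other choices of the module in Theorem \ref{socle} recover the remaining statements on Burch rings in \cite[Section 4]{HM}. We keep the notation $A$, $P$, $G$ from the proof of Theorem \ref{burch}. The first choice is $A$ itself.

\begin{corollary}\label{gor}
Let $R$ be a Cohen-Macaulay Burch ring of depth $t$, and let $M$ be a finite $R$-module with $\pd_RM=\infty$. If $\Ext^j_R(M,R)=0$ for $j=\ell,\dots,\ell+t+1$, where $\ell\ge t+2$, then $R$ is Gorenstein.
\end{corollary}

\begin{proof}
The flat resolution $P$ gives $\Ext^\ell_R(M,A)=\Ext^{\ell+1}_R(M,A)=0$. Theorem \ref{socle} with $i=\ell-1$ yields $\Soc A=yA\cong k$. Hence the Artinian ring $A$ is Gorenstein, and so is $R$.
\end{proof}

Together with the argument for Theorem \ref{burch}(ii), this gives \cite[Corollary 4.4]{HM}. The second choice is made from a cosyzygy, and leads to the known dichotomy below (compare \cite[\S2.2]{CGK} and \cite{T}).

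\begin{proposition}\label{dich}
Let $R$ be a Burch ring, and let $M,U$ be finite $R$-modules with $\Ext^n_R(M,U)=0$ for $n\gg0$. Then $\pd_RM<\infty$ or $\id_RU<\infty$.
\end{proposition}

\begin{proof}
We may assume that $R$ is complete and that $\pd_RM=\infty$. Let $E$ be a minimal injective resolution of $U$, and put $J=\Hom_R(A,E)\subseteq E$. Fix $j>t$. Set $Z=\ker(E^j\to E^{j+1})$ and $W=\Hom_R(A,Z)$. Since $H^j(J)=\Ext^j_R(A,U)=0$, we have
$$W=\ker(J^j\to J^{j+1})=\im(J^{j-1}\to J^j).$$
The differential of $E$ kills socles, and $yJ^{j-1}\subseteq\Soc E^{j-1}$. Hence $yW=0$ and $\Soc W=\Soc E^j\cong\Ext^j_R(k,U)$.

For $n>0$ we have $\Ext^n_R(A,Z)\cong\Ext^{n+j}_R(A,U)=0$, so the sequence
$$0\to W\to\Hom_R(P_0,Z)\to\cdots\to\Hom_R(P_t,Z)\to0$$
is exact. Each $\Hom_R(P_q,Z)$ is a finite direct sum of copies of $Z$, and $\Ext^n_R(M,Z)\cong\Ext^{n+j}_R(M,U)=0$ for $n\gg0$. Therefore $\Ext^n_R(M,W)=0$ for $n\gg0$, and Theorem \ref{socle} gives $\Soc W\subseteq yW=0$. Thus $\Ext^j_R(k,U)=0$ for every $j>t$. Finally, $\id_RU=\sup\{j\mid\Ext^j_R(k,U)\neq0\}$ by \cite[Proposition 3.1.14]{BH}.
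\end{proof}

Over a Cohen-Macaulay local ring with canonical module $\omega_R$, a maximal Cohen-Macaulay module of finite injective dimension is a direct sum of copies of $\omega_R$ \cite[Exercise 3.3.28]{BH}. Moreover, $\Ext^p_R(M,U)\neq0$ when $M,U\neq0$ and $p=\pd_RM<\infty$. So Proposition \ref{dich} contains \cite[Proposition 4.3]{HM}.

\end{document}
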